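\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\fs}{\mathsf{FS}}
\newcommand{\fofs}{\mathsf{FOFS}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Undecidability and Non-Finite Axiomatizability in First-Order Fischer Servi Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first-order Fischer Servi logic $\fofs$ is undecidable with a single individual variable and a single unary predicate letter. We then prove that its constant-domain version is not finitely axiomatizable, so that no finite supplement to the constant domain axiom and the Barcan formulas gives completeness. Both theorems hold for whole intervals of logics, including the corresponding first-order versions of $\mathsf{FSS4}$ and $\mipc$. We conclude with a finite complete system for constant domains that uses one auxiliary predicate letter.
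\end{abstract}

\maketitle

\section{Introduction}

Classical propositional logic can be given quantifiers, given modal operators, or weakened to intuitionistic logic. Any two of these changes can be made together at little cost, by two standard measures. The first is decidability with one variable. The one-variable fragment of intuitionistic predicate logic is Prior's decidable logic $\mipc$ \cite{bull,ono}. The one-variable fragment of quantified $\mathsf K$ is decidable, and it underlies the theory of monodic fragments \cite{wz}. The intuitionistic modal logic $\fs$ of Fischer Servi \cite{fs}, also called $\mathsf{IK}$, is decidable as well \cite{simpson,grefe}. The second measure is axiomatizability over constant domains. Here one extra scheme suffices: the Barcan formula for quantified $\mathsf K$ \cite{hc}, and the constant domain axiom for intuitionistic logic \cite{gornemann}.

Christensen \cite{chr} made all three changes at once. That paper introduces the first-order Fischer Servi logic $\fofs$ and proves it complete for birelational frames with expanding domains. It also treats several extensions, but leaves first-order $\mipc$ open because its construction depends on the growth of the domains. It is natural to ask whether the good behavior of the pairwise combinations survives, and whether the growth of the domains is needed only by the proof.

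We show that the threefold combination fails by both measures. First, \emph{$\fofs$ is undecidable with one variable and one unary predicate letter} (Theorem~\ref{undec}). If more letters are allowed, it is undecidable with one variable at modal depth one. So there is no analogue for $\fofs$ of the decidability of monodic fragments. Second, \emph{the logic of constant-domain Fischer Servi frames is not finitely axiomatizable} (Theorem~\ref{nfa}). The formulas responsible again have one variable and modal depth one. Each theorem covers an interval of logics that reaches beyond constant-domain first-order $\mipc$. On the positive side, we give a finite complete system for each constant-domain logic of the modal cube, including $\mipc$, using one auxiliary predicate letter (Theorem~\ref{names}).

The closest earlier work on the first question is by Kontchakov, Kurucz and Zakharyaschev \cite{kkz}, who proved that intuitionistic and modal predicate logics are undecidable with \emph{two} variables. Rybakov and Shkatov \cite{rs} reduced the language to one unary letter. We borrow from \cite{kkz} the device of marking a single element at a later world. Hirsch, Hodkinson and Kurucz \cite{hhk} proved undecidability and non-finite axiomatizability for three-dimensional products of classical modal logics. The frames for $\fofs$ are not products, since they expand in every direction, and in two dimensions expansion is known to restore decidability in many cases \cite{gkwz}. The specific obstacle is that an individual found at an accessible point need not exist at the point we came from. Our new step overcomes this by creating an individual first and attaching it to a chosen accessible point afterwards.

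As for the second question, Ghilardi \cite{ghilardi} and Shehtman and Skvortsov \cite{ss} found that constant domains cause incompleteness over directed frames, and our formulas are in the spirit of their examples. The ultraproduct argument follows the pattern of Monk \cite{monk}. The obvious constant-domain extension of first-order Fischer Servi logic with $\mathbf T$ and $\mathbf B$ occurs, for a different purpose, in recent work of Holliday and Massas \cite{hm}. It is among the systems that we show to be incomplete for constant-domain frames.

The paper is arranged as follows. Sections~\ref{logics} and~\ref{semantics} fix the systems and their semantics. Section~\ref{tiling} proves undecidability. Section~\ref{blocks} constructs the block models and proves non-finite axiomatizability. Section~\ref{complete} gives the complete system.

\section{The Logics}\label{logics}

\subsection{The Language}
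Formulas are built from variables, predicate letters and $\approx$ by means of $\bot,\land,\lor,\to,\square,\lozenge,\forall,\exists$. We depart from \cite{chr} in two inessential ways. Free variables do the work of constants, and we allow proposition letters, which may be read as $\forall xQ(x)$ for new unary letters $Q$.

\subsection{The Hilbert Systems}
The system $\fofs$ consists of first-order intuitionistic logic with modus ponens and generalization, the identity axioms for modal-free formulas, the axioms
\begin{gather*}
\square(\varphi\land\psi)\leftrightarrow(\square\varphi\land\square\psi),\qquad \square\top,\qquad
\lozenge(\varphi\lor\psi)\leftrightarrow(\lozenge\varphi\lor\lozenge\psi),\qquad\neg\lozenge\bot,\\
(\mathbf{FS1})\ \ (\lozenge\varphi\to\square\psi)\to\square(\varphi\to\psi),\qquad
(\mathbf{FS2})\ \ \lozenge(\varphi\to\psi)\to(\square\varphi\to\lozenge\psi),
\end{gather*}
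and the regularity rules, which take $\varphi\to\psi$ to $\square\varphi\to\square\psi$ and to $\lozenge\varphi\to\lozenge\psi$. It proves $\lozenge\varphi\land\square\psi\to\lozenge(\varphi\land\psi)$. We will also consider the following axioms, where $x$ is not free in $\psi$.
\[
\begin{array}{ll@{\qquad}ll}
\mathbf{CD}&\forall x(\varphi\lor\psi)\to\forall x\varphi\lor\psi&\mathbf D&\square\varphi\to\lozenge\varphi\\
\mathbf{BF}\square&\forall x\square\varphi\to\square\forall x\varphi&\mathbf T&(\square\varphi\to\varphi)\land(\varphi\to\lozenge\varphi)\\
\mathbf{BF}\lozenge&\lozenge\exists x\varphi\to\exists x\lozenge\varphi&\mathbf B&(\lozenge\square\varphi\to\varphi)\land(\varphi\to\square\lozenge\varphi)\\
\mathbf 4&(\square\varphi\to\square\square\varphi)\land(\lozenge\lozenge\varphi\to\lozenge\varphi)&\mathbf 5&(\lozenge\square\varphi\to\square\varphi)\land(\lozenge\varphi\to\square\lozenge\varphi)
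\end{array}
\]

\begin{defn}
An \emph{instance} of a formula is obtained by replacing its predicate letters by formulas and its free variables by variables, avoiding capture. The substituted formulas may have additional free variables, called \emph{parameters}. A set of formulas is \emph{finitely axiomatizable} if it is the closure of the instances of finitely many formulas under modus ponens, generalization and regularity.
\end{defn}

\section{Relational Semantics}\label{semantics}

\subsection{Frames and Models}
\begin{defn}
A \emph{frame} is a tuple $(W,\preceq,R,d)$, where $\preceq$ is a partial order on $W$, $R$ is a binary relation on $W$, and $d$ assigns to each point a nonempty set, with $d(w)\subseteq d(v)$ whenever $w\preceq v$ or $w\R v$. We require:
\begin{enumerate}[(FC1)]
\item if $w\R v\preceq v'$, then $w\preceq w'\R v'$ for some $w'$;
\item if $w\preceq w'$ and $w\R v$, then $v\preceq v'$ and $w'\R v'$ for some $v'$.
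\end{enumerate}
The frame has \emph{constant domain} if $d$ is constant. A \emph{model} assigns to each $n$-ary letter and each $w$ a subset of $d(w)^n$, increasing along $\preceq$.
\end{defn}

We write elements of the domain directly into formulas. The clauses for atoms, $\bot$, $\land$ and $\lor$ are the usual ones, and the others are:
\[
\begin{array}{ll}
w\Vdash\varphi\to\psi&\text{iff every $w'\succeq w$ that forces $\varphi$ forces $\psi$;}\\
w\Vdash\square\varphi&\text{iff $v\Vdash\varphi$ whenever $w\preceq w'\R v$;}\\
w\Vdash\lozenge\varphi&\text{iff $v\Vdash\varphi$ for some $v$ with $w\R v$;}\\
w\Vdash\forall x\varphi(x)&\text{iff $w'\Vdash\varphi(a)$ for all $w'\succeq w$ and $a\in d(w')$;}\\
w\Vdash\exists x\varphi(x)&\text{iff $w\Vdash\varphi(a)$ for some $a\in d(w)$.}
\end{array}
\]
Forcing persists along $\preceq$. We read $\approx$ as identity, whereas \cite{chr} allows a congruence at each point. This makes no difference to the formulas we construct, none of which contains $\approx$. By \cite{chr}, a sentence without $\approx$ is a theorem of $\fofs$ if and only if it is valid on all frames.

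\begin{lem}[Transport]\label{transport}
Let $w\R v_i$ for $i\le n$.
\begin{enumerate}[{\normalfont(i)}]
\item If $w\preceq w'$, there are $v_i'\succeq v_i$ with $w'\R v_i'$ for all $i\le n$.
\item If $v_j\preceq v_j'$, there are $w'\succeq w$ and, for $i\ne j$, points $v_i'\succeq v_i$, such that $w'\R v_i'$ for all $i\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is (FC2). For (ii), apply (FC1) to $v_j'$ and (FC2) to the other points.
\end{proof}

By persistence, transported points force whatever they forced before.

\subsection{Product Frames}
\begin{defn}
Let $U$ be a poset of \emph{worlds} and $J$ a nonempty set of \emph{positions}. A \emph{product frame} is a constant-domain frame on $U\times J$ in which $(u,j)\preceq(u',j')$ iff $u\le u'$ and $j=j'$, and $(u,j)\R(u',j')$ iff $u=u'$.
\end{defn}

Product frames validate all the axioms of Section~\ref{logics}. They also satisfy:
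\begin{enumerate}[(FC3)]
\item[(FC3)] if $w\preceq w'\R v'$, then $w\R v\preceq v'$ for some $v$.
\end{enumerate}
Recall that a \emph{bounded morphism} $\pi$ preserves $\preceq$ and $R$, and maps the $\preceq$-successors and the $R$-successors of each $w$ onto those of $\pi(w)$. If a constant-domain model is pulled back along $\pi$, then $w$ and $\pi(w)$ force the same formulas, by the usual induction.

\begin{lem}\label{product}
A formula valid on all product frames is valid on every constant-domain frame that satisfies {\normalfont(FC3)} and in which $R$ is an equivalence relation.
\end{lem}
\begin{proof}
Let $W$ be such a frame and $J$ an infinite set with $|J|\ge|W|$. Let $U$ consist of the maps $u:J\to W$ whose range is an $R$-class and whose nonempty fibers have size $|J|$. Order $U$ pointwise. We claim that the surjection $(u,j)\mapsto u(j)$ is a bounded morphism. The only point to check is that $u(j)\preceq w'$ implies $u'(j)=w'$ for some $u'\ge u$.

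Let $C$ be the range of $u$ and $C'$ the class of $w'$. By (FC2), each $s\in C$ lies below a member of $C'$. By (FC3), each member of $C'$ lies above some $s\in C$. Define $u'$ by mapping each fiber $u^{-1}(s)$ onto $\{t\in C':s\preceq t\}$, with fibers of size $|J|$ and with $j$ sent to $w'$.
\end{proof}

\section{The Tiling Construction}\label{tiling}

\subsection{The Tiling Formula}
A \emph{tiling problem} is a triple $\T=(C,H,V)$, where $C$ is a finite nonempty set and $H,V\subseteq C^2$. A \emph{tiling} of $A\subseteq\nats^2$ is a map $\tau:A\to C$ such that $(\tau(i,j),\tau(i,j+1))\in H$ and $(\tau(i,j),\tau(i+1,j))\in V$ whenever the arguments lie in $A$. The set of problems with no tiling of $\nats^2$ is $\Sigma^0_1$-complete \cite{berger}. By K\"onig's lemma, $\nats^2$ has a tiling if arbitrarily large squares do.

The rows of our grid will be $R$-successors of a point, and the columns will be individuals. At a row, $T_t(a)$ says that the cell in column $a$ has tile $t$, $O(a)$ says that $a$ has the same number as the row, and $S(a)$ says that $a$ has the next number. The letters $m$ and $M$ mark a row and a column. The letters $c_t$ and $d_t$ carry the tiles of the marked row or column to where they can be compared. The letter $g$ says that the construction of the grid has stopped, and $f$ stands in for $\bot$.

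\begin{defn}
Let $\chi_\T$ be the conjunction of the following sentences, and let $\varphi_\T$ be $\chi_\T\to g$.
\begin{align}
&\lozenge(f\to f)\land(g\to\square g)\land(\lozenge g\to g)\land(f\to\square f)\label{a1}\\
&\bigl(\forall x\,\lozenge(S(x)\to g)\bigr)\to g\label{a2}\\
&\forall x\bigl(\lozenge S(x)\to\lozenge O(x)\land\square\textstyle\bigvee_{t\in C}T_t(x)\bigr)\label{a3}\\
&\square\bigl((m\to f)\to g\bigr)\label{a4}\\
&\forall x\bigl(\lozenge(m\land T_t(x))\to\square(O(x)\to c_t)\bigr)&&t\in C\label{a5}\\
&\forall x\bigl(\lozenge(c_t\land S(x))\land\lozenge(m\land T_{t'}(x))\to f\bigr)&&(t,t')\notin H\label{a6}\\
&\forall x\bigl((M(x)\to f)\to g\bigr)\label{a7}\\
&\forall x\bigl(M(x)\to\square(T_t(x)\to d_t)\bigr)&&t\in C\label{a8}\\
&\forall x\bigl(\lozenge(d_t\land S(x))\land\lozenge(d_{t'}\land O(x))\to f\bigr)&&(t,t')\notin V\label{a9}
\end{align}
\end{defn}

The important conjunct is \eqref{a2}. It replaces the statement that every row is followed by a column, which we cannot make directly when domains grow along $R$.

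\begin{lem}\label{extract}
If $\varphi_\T$ fails in some model, then $\T$ has a tiling of $\nats^2$.
\end{lem}
\begin{proof}
Let $w_0$ force $\chi_\T$ but not $g$. Every point above $w_0$ forces $\chi_\T$. We first show that for each $n$ there are a point $w\succeq w_0$ with $w\nVdash g$, successors $v_0,\dots,v_n$ of $w$ under $R$, and $a_1,\dots,a_n\in d(w)$, such that
\[v_{i-1}\Vdash S(a_i)\quad\text{and}\quad v_i\Vdash O(a_i)\qquad(1\le i\le n).\]
For $n=0$, use the first conjunct of \eqref{a1}. Suppose that we have the configuration for $n$. By \eqref{a2} there are $w'\succeq w$ and $a\in d(w')$ with $w'\nVdash\lozenge(S(a)\to g)$. Transport the $v_i$ to successors $v_i'$ of $w'$. Then $v_n'\nVdash S(a)\to g$, so some $v_n''\succeq v_n'$ forces $S(a)$ but not $g$. Lemma~\ref{transport}(ii) gives $w''\succeq w'$ with successors $v_i''\succeq v_i'$. Since $w''\Vdash g\to\square g$, we have $w''\nVdash g$. By \eqref{a3}, some successor $v_{n+1}''$ of $w''$ forces $O(a)$. Taking $a_{n+1}=a$ completes the induction.

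Now fix the configuration for $n$. For $1\le i,j\le n$, \eqref{a3} lets us choose $\tau(i,j)=t$ with $v_i\Vdash T_t(a_j)$. We show that $\tau$ is a tiling.

Let $t=\tau(i,j)$ and $t'=\tau(i,j+1)$. As $w\Vdash\lozenge g\to g$, we have $v_i\nVdash g$. By \eqref{a4}, some $v_i'\succeq v_i$ forces $m$ but not $f$. Lemma~\ref{transport}(ii) gives $w'$ and the remaining points $v_l'$, and $w'\nVdash f$ by \eqref{a1}. The point $w'$ forces $\lozenge(m\land T_t(a_j))$, so $v_j'\Vdash c_t$ by \eqref{a5}. Hence $w'$ forces both $\lozenge(c_t\land S(a_{j+1}))$ and $\lozenge(m\land T_{t'}(a_{j+1}))$. By \eqref{a6}, $(t,t')\in H$.

Next let $t=\tau(i,j)$ and $t'=\tau(i+1,j)$. By \eqref{a7}, some $w'\succeq w$ forces $M(a_j)$ but not $f$. Transport the $v_l$ to $w'$. By \eqref{a8}, $v_i'\Vdash d_t$ and $v_{i+1}'\Vdash d_{t'}$. Hence $w'$ forces both $\lozenge(d_t\land S(a_{i+1}))$ and $\lozenge(d_{t'}\land O(a_{i+1}))$. By \eqref{a9}, $(t,t')\in V$.
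\end{proof}

\begin{lem}\label{build}
If $\T$ has a tiling of $\nats^2$, then $\varphi_\T$ fails on a product frame with infinite domain and infinitely many positions.
\end{lem}
\begin{proof}
Let $\tau$ be a tiling. The positions are the natural numbers, and the domain $D$ is an infinite set disjoint from $\nats$. A world is a pair $(h,\mu)$, where $h$ is a finite partial function from $D$ to the positive integers and $\mu\in\nats\cup D\cup\{*\}$. The world is \emph{marked} if $\mu\ne *$. Marked worlds are maximal, and $(h,*)\le(h',\mu')$ iff $h\subseteq h'$. At the world $(h,\mu)$ and position $i$, let $f$ be false and put
\[
\begin{array}{ll@{\qquad}ll}
S(a)&\text{iff }h(a)=i+1,&g&\text{iff }\mu\ne*,\\
O(a)&\text{iff }h(a)=i,&m&\text{iff }\mu=i,\\
T_t(a)&\text{iff }a\in\operatorname{dom}h\text{ and }\tau(i,h(a))=t,&c_t&\text{iff }\mu\in\nats\text{ and }\tau(\mu,i)=t,\\
M(a)&\text{iff }\mu=a,&d_t&\text{iff }\mu\in\operatorname{dom}h\text{ and }\tau(i,h(\mu))=t.
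\end{array}
\]
These conditions persist. We check that $\chi_\T$ holds everywhere, so that $\varphi_\T$ fails at the unmarked worlds.

Conjunct \eqref{a1} is clear. For \eqref{a2}, \eqref{a4} and \eqref{a7}, it suffices to refute the formula that implies $g$ at each unmarked world $(h,*)$. For \eqref{a2}, choose $a\notin\operatorname{dom}h$. At every position $i$, the later world $(h\cup\{(a,i+1)\},*)$ makes $S(a)$ true and $g$ false, so $\lozenge(S(a)\to g)$ fails. For \eqref{a4} and \eqref{a7}, use the later worlds $(h,i)$ and $(h,a)$. Conjunct \eqref{a3} holds because $\lozenge S(a)$ is true exactly when $a\in\operatorname{dom}h$.

The antecedents of the remaining conjuncts can hold only at marked worlds. There \eqref{a5} and \eqref{a8} follow from the definitions of $c_t$ and $d_t$. The antecedent of \eqref{a6} gives $t=\tau(\mu,i)$ and $t'=\tau(\mu,i+1)$ for some $i$, so $(t,t')\in H$. The antecedent of \eqref{a9} gives $t=\tau(i,h(\mu))$ and $t'=\tau(i+1,h(\mu))$ for some $i$, so $(t,t')\in V$.
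\end{proof}

\subsection{One Predicate Letter}
We now simulate all the letters by one unary letter $P$. The formulas below use a familiar way of counting in two-dimensional cylindric algebras. Put
\begin{gather*}
\alpha_0(x)=\top,\qquad\beta_n=\exists x(\alpha_n(x)\land P(x)),\qquad\alpha_{n+1}(x)=\lozenge(\beta_n\land\neg P(x)),\\
\theta_n(x)=\alpha_n(x)\land\beta_n\land\neg\exists x\,\alpha_{n+1}(x).
\end{gather*}
For a formula $\psi$ in the variable $x$ and the unary letters $Q_1,\dots,Q_r$, let $\psi^*$ be the result of replacing each $Q_n(x)$ by $\neg\theta_n(x)\lor\exists xP(x)$.

\begin{lem}\label{oneletter}
Suppose that $\psi$ contains neither $\bot$ nor $\approx$, and fails on a product frame with infinite domain and infinitely many positions. Then $\psi^*$ fails on a product frame.
\end{lem}
\begin{proof}
Take a countermodel on $U\times J$ with domain $D$. Whenever $Q_n(a)$ is false at $(u,j)$, add a new maximal world $z=(u,j,a,n)$, lying above exactly the old worlds $u'\le u$. Let $P$ be empty at the old worlds. At $z$, choose surjections $\rho:J\to\{0,\dots,n\}$ and $\kappa:D\to\{0,\dots,n\}$ that take the value $n$ only at $j$ and at $a$, respectively. Let $P(b)$ be true at $(z,j')$ iff $\kappa(b)\le\rho(j')$.

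Forcing at $z$ is classical. By induction on $l$, the point $(z,j')$ forces $\alpha_l(b)$ iff $\kappa(b)\ge l$, and forces $\beta_l$ iff $\rho(j')\ge l$. So it forces $\theta_l(b)$ iff $l=n$, $j'=j$ and $b=a$. At old points $\beta_l$ is false, and hence so is $\theta_l(b)$. The sentence $\exists xP(x)$ is true at exactly the new points.

It follows that an old point $(u,j)$ forces $Q_n(a)^*$ iff there is no new world $(u',j,a,n)$ with $u'\ge u$, that is, iff it forced $Q_n(a)$ in the original model. Every $Q_n(a)^*$ is true at every new point. Hence so is $\gamma^*$, for every subformula $\gamma$ of $\psi$, because $\gamma$ does not contain $\bot$ and $R$ is reflexive. Thus new points never refute an implication, a box or a universal formula. By induction, an old point forces $\gamma^*$ iff it forced $\gamma$.
\end{proof}

\begin{thm}[Undecidability]\label{undec}
Let $\mathsf L$ contain every $\approx$-free sentence valid on all frames, and let every member of $\mathsf L$ be valid on all product frames. Then membership in $\mathsf L$ is $\Sigma^0_1$-hard for each of the following classes of $\approx$-free sentences with a single variable:
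\begin{enumerate}[{\normalfont(i)}]
\item those whose letters have arity at most one, and in which no modal operator or quantifier lies in the scope of a modal operator;
\item those with a single predicate letter, which is unary.
\end{enumerate}
\end{thm}
\begin{proof}
If $\T$ has no tiling of $\nats^2$, then $\varphi_\T$ is valid on all frames by Lemma~\ref{extract}. Otherwise it fails on a product frame by Lemma~\ref{build}. This proves (i).

For (ii), let $\psi_\T$ come from $\varphi_\T$ by replacing each proposition letter $q$ by $\forall xQ(x)$, with a new letter $Q$ for each $q$. If there is no tiling, then $\psi_\T^*$ is an instance of a valid sentence and is therefore valid. If there is a tiling, then $\psi_\T$ fails in the model of Lemma~\ref{build}, with $Q(a)$ true exactly where $q$ is. So $\psi_\T^*$ fails on a product frame by Lemma~\ref{oneletter}.
\end{proof}

\begin{cor}
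Both fragments are $\Sigma^0_1$-complete for $\fofs$, for each of its extensions treated in \cite{chr}, and for its extension by any selection of the axioms in Section~\ref{logics}.
\end{cor}

The theorem also has a classical reading. Regard a frame as a frame for classical first-order logic with two boxes $[\preceq]$ and $[R]$. Transcribing the forcing clauses, with $[\preceq]$ prefixed to atoms, preserves and reflects validity and introduces no new variables. So the one-variable fragment of this bimodal logic is undecidable too. Without (FC1) and (FC2) we would have a fusion of two modal logics, which is the setting of the positive results in \cite{ksw}.

\section{The Block Model Construction}\label{blocks}

\subsection{Covering Formulas}
For $k\ge1$, let $\Phi_k$ be the sentence
\[
\bigwedge_{i=1}^k\lozenge\Bigl(\neg\neg p\land\forall x\bigl(P_i(x)\lor(p\to Q(x))\bigr)\Bigr)\ \to\ \Bigl(\exists x\bigwedge_{i=1}^k\lozenge P_i(x)\Bigr)\lor\neg\neg\forall x\lozenge Q(x).
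\]

\begin{lem}\label{covervalid}
$\Phi_k$ is valid on every frame in which $w\preceq w'$ implies $d(w)=d(w')$.
\end{lem}
\begin{proof}
Let $w$ force the antecedent, with witnesses $v_1,\dots,v_k$, and suppose that $w$ does not force the first disjunct. For each $a\in d(w)$ there is then an $i$ with $v_i\nVdash P_i(a)$, so that $v_i\Vdash p\to Q(a)$.

Let $w'\succeq w$, and transport the $v_i$ to $w'$. Each of them forces $\neg\neg p$. So $k$ applications of Lemma~\ref{transport}(ii) give $w''\succeq w'$ with successors $v_i''\succeq v_i$ that all force $p$. Then $w''\Vdash\lozenge Q(a)$ for every $a\in d(w)$. No point above $w''$ has any other individuals, so $w''\Vdash\forall x\lozenge Q(x)$. Since $w'$ was arbitrary, $w\Vdash\neg\neg\forall x\lozenge Q(x)$.
\end{proof}

\subsection{Block Models}
We will refute $\Phi_k$ in a structure that has constant domain but satisfies (FC1) and (FC2) only approximately. Forcing in it is defined by the clauses of Section~\ref{semantics}. Throughout, $k\ge22$.

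\begin{defn}
Let $D$ be the disjoint union of countably infinite \emph{blocks} $D_1,\dots,D_k$, and put $D_0=\varnothing$. A \emph{moiety} is an infinite subset of $D$ with infinite complement. The \emph{block model} $\B_k$ has constant domain $D$ and is defined as follows.
\begin{enumerate}[(i)]
\item The \emph{lower} points are $0,1,\dots,k$. The \emph{upper} points are the pairs $(X,Y)$ of moieties such that $X\subseteq Y$ and either $X=Y$ (a \emph{closed} point) or $Y\setminus X$ is infinite (an \emph{open} point).
\item A lower point $i$ lies below itself and below each $(X,Y)$ with $D_i\subseteq Y$. An upper point lies below upper points only, and $(X,Y)\preceq(X',Y')$ iff $X\subseteq X'$, $Y\subseteq Y'$, and the second point is closed if the first is.
\item $R$ is the equivalence relation in which the lower points form one class, and $(X,Y)\R(X',Y')$ iff $X=X'$.
\item $p$ is true at the closed points only. $Q(a)$ is true at the points $(X,Y)$ with $a\in X$ only. $P_i(a)$ is true everywhere, except that it is false at the lower points when $a\in D_i$. All other letters are empty.
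\end{enumerate}
\end{defn}

The relation $\preceq$ is a partial order, and atomic formulas persist along it.

\begin{lem}\label{coverfails}
$\Phi_k$ fails at the point $0$ of $\B_k$.
\end{lem}
\begin{proof}
Let $1\le i\le k$. We have $i\preceq(D_i,D_i)$, and $(X,Y)\preceq(Y,Y)$ for every upper point, so $i\Vdash\neg\neg p$. At a point $s\succeq i$, the atom $P_i(a)$ can fail only if $s=i$ and $a\in D_i$. In that case every closed point above $s$ forces $Q(a)$. So $i$ witnesses the $i$th conjunct of the antecedent.

Every $a$ lies in some block $D_i$, and then $0\nVdash\lozenge P_i(a)$. Hence the first disjunct fails. Finally, $\forall x\lozenge Q(x)$ fails at every point, since no moiety is all of $D$. Hence the second disjunct fails.
\end{proof}

For finite $F\subseteq D$, write $s\sim_F t$ if $s=t$, or if $s=(X,Y)$ and $t=(X',Y')$ are both open or both closed and satisfy $X\cap F=X'\cap F$ and $Y\cap F=Y'\cap F$.

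\begin{lem}\label{symmetry}
If $s\sim_F t$, then $s$ and $t$ force the same formulas with parameters from $F$. Moreover, each $\preceq$-successor of $s$ is $\sim_F$-equivalent to a $\preceq$-successor of $t$, and likewise for $R$.
\end{lem}
\begin{proof}
We may assume that $s=(X,Y)$ and $t=(X',Y')$. The sets $X$, $Y\setminus X$ and $D\setminus Y$ are countably infinite, except that the second is empty at a closed point. So some permutation of $D$ fixes $F$ pointwise and takes $X$ to $X'$ and $Y$ to $Y'$. It induces an automorphism of the upper part of $\B_k$, which is closed under $\preceq$ and $R$. This automorphism takes each upper point to a $\sim_F$-equivalent one.
\end{proof}

The \emph{rank} of $(X,Y)$ is the number of blocks whose intersection with $Y$ is infinite. Lower points have rank $0$. The next lemma says that points of small rank behave like the points of a frame, and can stand in for all the others.

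\begin{lem}\label{small}
Suppose that $k>2m+3$.
\begin{enumerate}[{\normalfont(a)}]
\item If $s,s',t$ have rank at most $m$, $s\preceq s'$ and $s\R t$, then $t\preceq t'$ and $s'\R t'$ for some $t'$ of rank at most $2m+3$.
\item If $s,s',t'$ have rank at most $m$ and $s\preceq s'\R t'$, then $s\R t\preceq t'$ for some $t$ of rank at most $m$.
\item If $s$ has rank at most $m$, $F$ is finite and $s\preceq t$, then $s\preceq t'$ for some $t'\sim_F t$ of rank at most $2m+3$. The same holds with $R$ in place of $\preceq$.
\end{enumerate}
\end{lem}
\begin{proof}
Any infinite set that meets fewer than $k$ blocks in an infinite set is a moiety. This covers all the sets constructed below.

(a) We may assume that $s\ne s'$, so $s'=(X',Y')$. If $t$ is closed, take $t'=(X',X')$. Otherwise $t$ is an open point $(X,Z)$, or a lower point $j$, in which case put $Z=D_j$. Choose a block $D_l$ whose intersection with $X'\cup Z$ is finite, and take $t'=(X',X'\cup Z\cup D_l)$.

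(b) Again assume that $s\ne s'$, so $t'=(X',Z')$. If $s$ is lower, take $t=0$. If $s=(X,Y)$, take $t=(X,X)$ when $t'$ is closed and $t=(X,Z')$ when $t'$ is open.

(c) Let $s\preceq t$. We may assume that $s\ne t$, so $t=(X',Y')$. Define $X''$ and $Y''$ as follows. If $s=(X,Y)$, put
\[X''=X\cup(X'\cap F),\qquad Y''=Y\cup(Y'\cap F).\]
If $s$ is the lower point $i$, choose distinct $j,l\in\{1,\dots,k\}\setminus\{i\}$ and put
\[X''=(D_j\setminus F)\cup(X'\cap F),\qquad Y''=D_i\cup\bigl((D_j\cup D_l)\setminus F\bigr)\cup(Y'\cap F).\]
In both cases $X''\cap F=X'\cap F$ and $Y''\cap F=Y'\cap F$, because $s\preceq t$. If $t$ is closed, take $t'=(Y'',Y'')$. If $t$ is open, then $s$ is not closed, so $Y''\setminus X''$ is infinite, and we take $t'=(X'',Y'')$.

Now let $s\R t$. If $t$ is lower or closed, take $t'=t$. If $t=(X,Z)$ is open, choose a block $D_l$ whose intersection with $X$ is finite, and take $t'=(X,X\cup(Z\cap F)\cup(D_l\setminus F))$.
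\end{proof}

Every upper point lies above $0$. So by (c), every point is $\sim_F$-equivalent to a point of rank at most $3$.

\begin{lem}\label{persist}
All formulas persist along $\preceq$ in $\B_k$.
\end{lem}
\begin{proof}
We use induction on formulas, and only the case of $\lozenge\psi$ needs an argument. Let $s\preceq s'$ and $s\Vdash\lozenge\psi$, and let $F$ contain the parameters of $\psi$. By Lemmas~\ref{symmetry} and~\ref{small}(c), we may replace $s$ and $s'$ by $\sim_F$-equivalent points, still with $s\preceq s'$, of ranks at most $3$ and $9$. By the same lemmas, $s$ has an $R$-successor $t$ of rank at most $9$ that forces $\psi$. Since $k>21$, Lemma~\ref{small}(a) gives $t'\succeq t$ with $s'\R t'$. By induction $t'\Vdash\psi$, so $s'\Vdash\lozenge\psi$.
\end{proof}

\subsection{The Limit Model}
\begin{prop}\label{limit}
Let $\alpha$ be valid on all product frames. For all but finitely many $k$, every instance of $\alpha$ is forced at every point of $\B_k$ under every assignment.
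\end{prop}
\begin{proof}
Suppose that for infinitely many $k$, an instance $\alpha^{\sigma_k}$ fails at a point $s_k$ of $\B_k$. We may take $s_k$ to have rank at most $3$. Fix the refuting assignment, and let $F_k$ be the finite set of values it gives to the parameters of the instance.

Let $\beta(\bar x)$ be a subformula of $\alpha$, or an atom $P(\bar x)$ with distinct variables whose letter occurs in $\alpha$. Define a relation $E_\beta$ on $\B_k$ by
\[E_\beta(s,\bar a)\quad\text{iff}\quad s\Vdash\beta^{\sigma_k}(\bar a),\]
with the parameters held at their fixed values. These relations obey the forcing clauses, and they persist by Lemma~\ref{persist}. By Lemma~\ref{symmetry}, $E_\beta(s,\bar a)$ is unchanged when $s$ is replaced by a $\sim_F$-equivalent point, provided that $F$ contains $F_k$ and $\bar a$.

Regard $\B_k$ as a classical structure with sorts for points and individuals. Its relations are $\preceq$, $R$, the $E_\beta$, and, for each $m\in\nats$, the property of having rank at most $m$. Take a nonprincipal ultraproduct over our infinitely many $k$. Let $D^*$ be its set of individuals, and let $W$ be the set of its points that have rank at most $m$ for some $m\in\nats$.

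For fixed $m$, parts (a) and (b) of Lemma~\ref{small} are first-order statements true in almost all factors. By \L o\'s's theorem, $W$ satisfies (FC2) and (FC3). The relation $R$ is an equivalence relation, so (FC1) follows from (FC2). Thus $W$, with constant domain $D^*$, is a frame as in Lemma~\ref{product}. Interpret each letter $P$ of $\alpha$ by $E_{P(\bar x)}$. We claim that for $s\in W$,
\[s\Vdash\beta(\bar a)\quad\text{iff}\quad E_\beta(s,\bar a).\]

By \L o\'s's theorem, the $E_\beta$ obey the forcing clauses when these are read over all points of the ultraproduct. So the claim follows by induction once we know that the witnesses for a true diamond, and for a false implication, universal formula or box, can be chosen in $W$.

Consider a point $s$ of rank at most $m$ in a factor with $k>4m+9$. If $E_{\beta\to\gamma}(s,\bar a)$ fails, some $t\succeq s$ satisfies $E_\beta(t,\bar a)$ but not $E_\gamma(t,\bar a)$. Apply Lemma~\ref{small}(c) with $F$ consisting of $F_k$ and $\bar a$. It gives such a $t$ of rank at most $2m+3$. Diamonds are treated in the same way, and so are universal formulas, with the witnessing individual added to $F$. For a false box we have a witnessing path $s\preceq s'\R t$. First replace $s'$ by an equivalent point above $s$ of rank at most $2m+3$. By Lemma~\ref{symmetry}, this point has an $R$-successor equivalent to $t$, and by Lemma~\ref{small}(c) it has one of rank at most $4m+9$. In each case, the statement that a witness of bounded rank exists whenever any witness exists is first-order and does not mention $F_k$. It therefore holds in the ultraproduct, and the claim follows.

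The point represented by $(s_k)$ lies in $W$, and by the claim $\alpha$ fails there. This contradicts Lemma~\ref{product}.
\end{proof}

\begin{thm}[Non-finite axiomatizability]\label{nfa}
Let $\Sigma$ be a finite set of formulas valid on all product frames. For all but finitely many $k$, the sentence $\Phi_k$ is not derivable from instances of $\Sigma$ by modus ponens, generalization and regularity.

Consequently, let $\mathcal C$ be any class of frames that contains the product frames and in which domains are constant along $\preceq$. Then the set of formulas valid on $\mathcal C$ is not finitely axiomatizable, in the language with or without $\approx$.
\end{thm}
\begin{proof}
Consider the set of formulas forced at every point of $\B_k$ under every assignment. For large $k$ it contains all instances of $\Sigma$, by Proposition~\ref{limit}. It is closed under generalization. It contains $\varphi\to\psi$ exactly when $\psi$ is forced wherever $\varphi$ is, so it is closed under modus ponens and regularity. By Lemma~\ref{coverfails} it does not contain $\Phi_k$. The second assertion now follows from Lemma~\ref{covervalid}.
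\end{proof}

The axioms of $\fofs$ can be derived from the instances of finitely many formulas valid on product frames. So we obtain the following.

\begin{cor}\label{incomplete}
Add to $\fofs$ the axioms $\mathbf{CD}$, $\mathbf{BF}\square$, $\mathbf{BF}\lozenge$ and any of $\mathbf D,\mathbf T,\mathbf B,\mathbf 4,\mathbf 5$. The resulting system is incomplete for the corresponding constant-domain frames. It remains so after the addition of finitely many further schemes valid on those frames.
\end{cor}

\section{A Complete System for Constant Domains}\label{complete}

In this section we omit $\approx$. Fix $\X\subseteq\{\mathbf D,\mathbf T,\mathbf B,\mathbf 4,\mathbf 5\}$. An \emph{$\X$-frame} is a constant-domain frame in which $R$ has the corresponding properties among seriality, reflexivity, symmetry, transitivity and Euclideanness. Taking $\X=\{\mathbf T,\mathbf 5\}$ gives the constant-domain frames for $\mipc$.

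We let individuals serve as names for points, an idea taken from hybrid logic (see \cite{bdp} for its intuitionistic form). Reserve a unary letter $N$, for which nothing may be substituted.

\begin{defn}
The system $\mathsf N_\X$ extends $\fofs$ by $\mathbf{CD}$, $\mathbf{BF}\square$, $\mathbf{BF}\lozenge$, the axioms in $\X$, and
\[(\mathbf{Name})\ \ \exists xN(x),\qquad(\mathbf{Nom})\ \ \lozenge(N(x)\land\varphi)\to\square(N(x)\to\varphi).\]
We write $\Gamma\vdash\varphi$ if the system proves that some finite conjunction of members of $\Gamma$ implies $\varphi$.
\end{defn}

Write $\at x\varphi$ for $\lozenge(N(x)\land\varphi)$. For a possibly empty list $\bar x=x_1\dots x_n$, write $\at{\bar x}\varphi$ for $\at{x_1}\cdots\at{x_n}\varphi$.

\begin{lem}\label{commute}
In $\mathsf N_\X$, the operator $\at{\bar x}$ preserves provable implications. It commutes with $\bot$, $\land$ and $\lor$, and with $\forall y$ and $\exists y$ for $y$ not in $\bar x$. Moreover, the following are provable, where $y$ is not free in $\varphi$:
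\begin{gather*}
\at{\bar x}(\varphi\to\psi)\leftrightarrow\at{\bar x}\top\land(\at{\bar x}\varphi\to\at{\bar x}\psi),\\
\lozenge\varphi\leftrightarrow\exists y\at y\varphi,\qquad\square\varphi\leftrightarrow\forall y(\at y\top\to\at y\varphi).
\end{gather*}
\end{lem}
\begin{proof}
By induction on the list, it suffices to treat a single variable $x$. Monotonicity and the cases of $\bot$, $\lor$ and $\exists$ follow from regularity, the axioms for $\lozenge$, and $\mathbf{BF}\lozenge$. By $\mathbf{Nom}$ and $\lozenge\varphi\land\square\psi\to\lozenge(\varphi\land\psi)$, we have
\[\vdash\at x\varphi\leftrightarrow\at x\top\land\square(N(x)\to\varphi).\]
This gives the case of $\land$ and, with $\mathbf{BF}\square$, the case of $\forall$. For implication, the direction from left to right follows from the case of $\land$. Conversely, $\at x\varphi\to\at x\psi$ yields $\lozenge(N(x)\land\varphi)\to\square(N(x)\to\psi)$. By $\mathbf{FS1}$ this yields $\square(N(x)\to(\varphi\to\psi))$, and the displayed equivalence applies.

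The formula for $\lozenge$ follows from $\mathbf{Name}$ and $\mathbf{BF}\lozenge$. For $\square$, the direction from left to right is immediate. Conversely, $\at y\top\to\at y\varphi$ yields $\square(N(y)\to\varphi)$ by $\mathbf{Nom}$ and $\mathbf{FS1}$. Now apply $\mathbf{BF}\square$ and $\mathbf{Name}$.
\end{proof}

\begin{thm}[Strong completeness]\label{names}
Let $\Gamma\cup\{\varphi\}$ be a countable set of sentences without $N$. Then $\Gamma\vdash\varphi$ in $\mathsf N_\X$ if and only if, in every model on an $\X$-frame, every point that forces $\Gamma$ forces $\varphi$.
\end{thm}
\begin{proof}
Suppose that $\Gamma\nvdash\varphi$. Regard each formula that begins with a modal operator as an atom, whose arguments are its free occurrences of variables. Intuitionistic predicate logic with $\mathbf{CD}$ is strongly complete for Kripke models with constant domain \cite{gornemann,gss}. So there is such a model $(U,\le,D,\models)$ whose root satisfies $\Gamma$ and the universal closures of all theorems of $\mathsf N_\X$, but not $\varphi$.

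We define a model with domain $D$. Its points are the pairs $(u,\bar a)$, where $\bar a$ is a finite list from $D$ and $u\models\at{\bar a}\top$. Put $(u,\bar a)\preceq(u',\bar a)$ when $u\le u'$. Put $(u,\bar a)\R(u,\bar b)$ when, for every sentence $\psi$ with parameters from $D$,
\[u\models\at{\bar a}\square\psi\to\at{\bar b}\psi\qquad\text{and}\qquad u\models\at{\bar b}\psi\to\at{\bar a}\lozenge\psi.\]
These conditions persist along $\le$, which gives (FC1) and (FC2). By Lemma~\ref{commute}, $(u,\bar a)\R(u,\bar ab)$ whenever the latter is a point. Let an atom $\psi$ be true at $(u,\bar a)$ iff $u\models\at{\bar a}\psi$.

The same equivalence then holds for all $\psi$, by induction. For the connectives and quantifiers this is Lemma~\ref{commute}. If $u\models\at{\bar a}\lozenge\psi$, that lemma gives $b$ with $u\models\at{\bar ab}\psi$. If $u\not\models\at{\bar a}\square\psi$, it gives $u'\ge u$ and $b$ with $u'\models\at{\bar ab}\top$ and $u'\not\models\at{\bar ab}\psi$. The other two directions follow from the definition of $R$.

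The axiom $\mathbf D$ proves $\lozenge\top$, so it makes $R$ serial. Each of the other axioms gives its frame condition directly from the definition of $R$. For example, suppose that $\mathbf 5\in\X$ and that $(u,\bar a)$ is related to both $(u,\bar b)$ and $(u,\bar c)$. Then $u$ satisfies each implication in the chains
\[\at{\bar b}\square\psi\to\at{\bar a}\lozenge\square\psi\to\at{\bar a}\square\psi\to\at{\bar c}\psi,\qquad
\at{\bar c}\psi\to\at{\bar a}\lozenge\psi\to\at{\bar a}\square\lozenge\psi\to\at{\bar b}\lozenge\psi,\]
so $(u,\bar b)\R(u,\bar c)$. We have thus built a model on an $\X$-frame. The root of $U$, paired with the empty list, forces $\Gamma$ but not $\varphi$.

For the converse, take a model on an $\X$-frame $W$ with domain $D$. We unravel it, much as in \cite{kz}, so that $N$ can be interpreted. Fix an infinite cardinal $\lambda\ge|W|$ and a set $Z$ larger than $\lambda$. A \emph{chart} is a rooted tree of at most $\lambda$ nodes from $Z$, each at finite depth, with a map $h$ from its nodes to $W$ that takes the children of each node $z$ onto the $R$-successors of $h(z)$. Put $c\le c'$ if the tree of $c$ is a subtree of that of $c'$ with the same root, and $h(z)\preceq h'(z)$ for all nodes $z$ of $c$.

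The new points are the pairs $(c,z)$ with $z$ a node of $c$, and $(c,z)\preceq(c',z)$ when $c\le c'$. Within each chart, let $R$ be the least relation that contains the child relation and satisfies the conditions of $\X$ other than seriality. This relation persists to larger charts, and it is serial if the original one is. So we obtain an $\X$-frame.

The map $(c,z)\mapsto h(z)$ is onto $W$, and we claim that it is a bounded morphism. It preserves $R$ because $W$ satisfies the conditions used to generate $R$. The only other point to check concerns $h(z)\preceq w'$. Put $h'(z)=w'$, define $h'$ on the ancestors of $z$ by (FC1), and define it on the other nodes by (FC2), working away from the root. Adding new nodes for the missing successors gives a chart $c'\ge c$, as required.

Use the domain $D\times Z$, and pull back the letters other than $N$ along this morphism and the projection to $D$. Truth of sentences without $N$ is unchanged. Let $N((a,y))$ be true at $(c,z)$ iff $y=z$. Then $\mathbf{Name}$ holds everywhere. So does $\mathbf{Nom}$, since each individual names only one node and forcing persists. The other axioms are valid on $\X$-frames, and the rules preserve truth at all points. Hence if $\Gamma\vdash\varphi$, every point of the original model that forces $\Gamma$ forces $\varphi$.
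\end{proof}

By Theorem~\ref{nfa}, the auxiliary letter cannot be traded for finitely many schemes of the original language.

\section{Future Work}
Both negative results use (FC1) to carry a choice made at an accessible point back to its predecessor. We do not know whether the one-variable fragment is decidable for frames that satisfy only (FC2). Our countermodels also branch along $\preceq$, so the corresponding questions for linear frames, and hence for first-order G\"odel modal logics, are not settled here. Finally, Theorem~\ref{nfa} needs domains that are constant along $\preceq$. It leaves open whether the one-variable fragment of $\fofs$ itself can be axiomatized by finitely many one-variable schemes, as that of intuitionistic logic is by $\mipc$.

\end{document}
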